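\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{Z}}_{>0}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\GB}{\Gamma_{\mathrm{B}}}
\newcommand{\Cr}{C^*_{\mathrm{r}}}

\title[Permanence for crossed products]{A short proof of the
Pasnicu--Phillips permanence theorem for crossed products}
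\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 46L55; Secondary 46L05, 46L40.}

\begin{document}

\begin{abstract}
Pasnicu and Phillips showed that a family of properties of C*-algebras,
including residual~(SP) and the weak ideal property,
passes to reduced crossed products by exact spectrally free actions
and to crossed products by all actions of $\Z / 2 \Z$.
We give a short proof of their theorem.
Their analysis of $\Z / 2 \Z$ is replaced by a counting argument
which uses only the Pimsner--Popa inequality.
It therefore works for every finite group,
and proves their conjecture on hereditary subalgebras
of such crossed products.
We also give a brief proof of their characterization
of spectral freeness for finite groups.
\end{abstract}

\maketitle

\indent
The purpose of this paper is to simplify the proof
of the main theorem of~\cite{PP}.
Following Section~5 there,
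call a class $\CC$ of C*-algebras \emph{upwards directed}
if it contains every C*-algebra into which some member of $\CC$ embeds.
A C*-algebra is \emph{hereditarily in~$\CC$}
if all its nonzero hereditary subalgebras belong to~$\CC$,
and \emph{residually hereditarily in~$\CC$}
if all its quotients are hereditarily in~$\CC$.
The freeness conditions below are recalled in Definition~\ref{D_Free}.

\begin{thm}\label{T_Main}
Let $\CC$ be an upwards directed class,
and let $\af \colon G \to \Aut (A)$ be an action
of a discrete group on a C*-algebra.
\begin{enumerate}
\item\label{M_1}
If $\af$ is pointwise spectrally nontrivial
and $A$ is hereditarily in~$\CC$,
then so is $\Cr (G, A, \af)$.
\item\label{M_2}
If $\af$ is exact and spectrally free
and $A$ is residually hereditarily in~$\CC$,
then so is $\Cr (G, A, \af)$.
\item\label{M_3}
If $G$ is finite and the fixed point algebra $A^{\af}$
is (residually) hereditarily in~$\CC$,
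then so is~$A$.
\item\label{M_4}
If $G$ is finite and $A$ is (residually) hereditarily in~$\CC$,
then so is $C^* (G, A, \af)$.
\end{enumerate}
\end{thm}

Parts (\ref{M_1}) and~(\ref{M_2}) are Theorem~5.3 of~\cite{PP}.
For $G = \Z_2$,
parts (\ref{M_3}) and~(\ref{M_4})
are Theorem~5.5 and Corollary~5.6 there.
Pasnicu and Phillips later extended the result for $\Z_2$
to finite abelian $2$-groups~\cite{PP2}.
We have not found the case of a general finite group in the literature.
The closest results known to us concern inclusions of finite index
in which one algebra is simple:
Osaka~\cite{Os} treats Property~(SP),
and Izumi (Theorem~3.9 of~\cite{Iz}) treats pure infiniteness.

The longest part of the original proof is the one for~$\Z_2$,
in Section~4 of~\cite{PP}.
It involves an equivariant matrix model, excision of pure states,
and equivariant stability of the relations for a cone.
These feed into an argument with three cases,
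and five more cases are needed for noninvariant ideals.
We use none of this,
and in fact forget the action.
All we keep is a bounded positive bimodule map $\Phi$
into the smaller algebra
such that $\Phi (x) \geq x$ for $x \geq 0$.
If $x$ is a positive contraction
and $\| \Phi (x) - x \| < \| \Phi (x) \|$,
then a nonzero cutdown of $\Phi (x)$ is Cuntz subequivalent to~$x$.
If the inequality fails,
we can add one more term to $x$
and raise $\| \Phi (x) \|$ by almost~$1$.
Since $\Phi$ is bounded, this cannot go on for long.
The same argument works in any quotient,
so noninvariant ideals need no separate treatment.
Conjecture~4.1 of~\cite{PP},
and a positive answer to Question~8.11 there,
come out with no extra work.

For parts (\ref{M_1}) and~(\ref{M_2}),
the substance of the proof in~\cite{PP} is a theorem quoted from
Kishimoto~\cite{Ks3}.
The later account~\cite{KM1} also quotes it.
We prove the implication that is needed,
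by a short version of Kishimoto's method
which ends with averaging the powers of a point of the circle.
The passage from there to crossed products is the customary one,
and we claim no novelty for it.

Sections \ref{S_Aut} and~\ref{S_CP} deal with spectral nontriviality,
and Section~\ref{S_Ind}, which is independent of them,
with finite groups.
Theorem~\ref{T_Main} is deduced in Section~\ref{S_Perm}.
Section~\ref{S_Fin} is a supplement,
in which we reprove the characterization of spectrally free actions
of finite groups from~\cite{PP}.
No result of~\cite{PP} is used in any proof.

Algebras need not be unital or separable,
and ideals are closed and two sided.
For $a \in A_{+}$ we write $\her_A (a) = \overline{a A a}$.
Besides textbook material from \cite{Dx} and~\cite{Pd},
we use the following standard facts.
\begin{itemize}
\item[(F1)]
$\her (v^* v) \cong \her (v v^*)$
for any element $v$ of a C*-algebra (1.4 of~\cite{Cu}),
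and hence for any rectangular matrix $v$ over a C*-algebra.
\item[(F2)]
If $a, b \in A_{+}$ and $\| a - b \| < \ep$,
then $(b - \ep)_{+} = s^* a s$ for some $s \in A$
(Lemma~2.5(ii) of~\cite{KR}).
\item[(F3)]
If $G$ is cyclic,
the ideals of $C^* (G, A, \af)$ which are invariant under the dual action
are the crossed products of the invariant ideals of~$A$.
(Take Fourier coefficients and Ces\`{a}ro sums.)
\end{itemize}

\section{Spectrally nontrivial automorphisms}\label{S_Aut}

\indent
In this section we turn the spectral hypothesis into a norm estimate.
Let $\ph \in \Aut (A)$,
and let $u$ be the standard unitary multiplier of $C^* (\Z, A, \ph)$.
The dual action,
normalized by $\widehat{\ph}_{\lambda} (u) = \lambda u$,
induces an action of $S^1$ on $\Prim (C^* (\Z, A, \ph))$.
We use the Borchers spectrum $\GB (\ph) \subset S^1$
only in its dual form (Proposition~2.1 of~\cite{Ks3}):
\begin{itemize}
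\item[(B)]
$\tau \in \GB (\ph)$ if and only if,
for every $n \in \N$ and every open set
$U \subset \Prim (C^* (\Z, A, \ph))$ with $S^1 U$ dense,
there are $\sigma_1, \ldots, \sigma_n \in S^1$,
arbitrarily close to $\tau, \ldots, \tau^n$,
such that
$U \cap \sigma_1 U \cap \cdots \cap \sigma_n U \neq \varnothing$.
\end{itemize}

\begin{dfn}[Definitions 1.2 and~1.3 of~\cite{PP}]\label{D_Free}
An automorphism $\ph$ is \emph{spectrally nontrivial}
if $\GB (\ph |_I) \neq \{ 1 \}$
for all nonzero ideals $I$ with $\ph (I) = I$.
An action $\af$ is \emph{pointwise spectrally nontrivial}
if $\af_g$ is spectrally nontrivial for all $g \neq 1$.
It is \emph{spectrally free}
if this holds on every nonzero quotient by an $\af$-invariant ideal.
\end{dfn}

The first lemma is a compactness argument going back to
Anderson~\cite{An}.
Compare Theorem~5.5 of~\cite{KM2}.

\begin{lem}\label{L_State}
Let $A \subset C$ be C*-algebras,
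let $D \subset A$ be hereditary,
and let $\omega$ be a pure state of $A$ with $\| \omega |_D \| = 1$.
Let $y \in C$ and $\dt > 0$.
Suppose that $| \psi (y) | < \dt$
for all states $\psi$ of $C$ extending~$\omega$.
Then there is a nonzero hereditary subalgebra $D_0 \subset D$
such that $\| x y x \| \leq 2 \dt$
for all positive contractions $x \in D_0$.
\end{lem}

\begin{proof}
The convex set
$N = \{ e \in D \colon 0 \leq e \leq 1, \ \omega (e) = 1 \}$
is nonempty by Kadison transitivity.
Any state $\psi$ of $C$ which equals $1$ on $N$ extends~$\omega$.
Indeed, let $e \in N$,
and let $c \in A$ be a positive contraction with $\omega (c) = 0$.
Then $e (1 - c) e \in N$,
so $\psi (c) = \psi (e c e) = 0$.
Thus $\psi$ vanishes on the left kernel $L$ of~$\omega$,
and hence on $\ker (\omega) = L + L^*$
(Proposition 3.13.6 of~\cite{Pd}).
Since $\psi (e) = 1$, we get $\psi |_A = \omega$.

Let $K$ be the weak* compact set of positive functionals $\psi$ on $C$
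with $\| \psi \| \leq 1$ and $| \psi (y) | \geq \dt$.
The closed sets $\{ \psi \in K \colon \psi (e) = 1 \}$,
for $e \in N$,
have empty intersection, so finitely many of them do.
Averaging the corresponding elements,
we get $e \in N$ and $s \in (0, 1)$
with $\psi (e) < s$ for all $\psi \in K$.
Set $D_0 = \her_A ((e - s)_{+})$.
If $x \in D_0$ is a positive contraction, then $x e x \geq s x^2$.
So no state of the form $\sigma (x \cdot x) / \sigma (x^2)$ is in~$K$.
It follows that $| \sigma (x y x) | \leq \dt$
for all states $\sigma$ of~$C$,
whence $\| x y x \| \leq 2 \dt$.
\end{proof}

The next result is part of Theorem~2.1 of~\cite{Ks3}.
The use of covariant irreducible representations
and of the convexity of the numerical range
comes from the proof of Lemma~1.1 of~\cite{Ks2}.

\begin{prp}\label{P_Kish}
Let $\ph \in \Aut (A)$ be spectrally nontrivial,
let $a \in A$, and let $\dt > 0$.
Every nonzero hereditary subalgebra $D \subset A$
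contains a nonzero hereditary subalgebra $D_0$
such that $\| x a \ph (x) \| \leq 2 \dt$
for all positive contractions $x \in D_0$.
\end{prp}

\begin{proof}
Suppose this fails for~$D$.
Set $C = C^* (\Z, A, \ph)$ and $y = a u$,
so that $\| x y x \| = \| x a \ph (x) \|$.
By a \emph{pair} we mean an irreducible representation $\pi$ of $A$
with $\pi (D) \neq 0$,
together with a unitary $V$ such that
$V \pi (\cdot) V^* = \pi \circ \ph$.
For a pair, the set
\[
W (\pi, V) = \big\{ \langle \pi (a) V \xi, \xi \rangle \colon
   \xi \in \overline{\pi (D) H_{\pi}}, \ \| \xi \| = 1 \big\}
\]
is convex by the Toeplitz--Hausdorff Theorem.

Let $\pi$ be an irreducible representation of~$A$,
and let $\xi \in \overline{\pi (D) H_{\pi}}$ be a unit vector.
By Lemma~\ref{L_State},
its vector state extends to a state $\psi$ of $C$
with $| \psi (y) | \geq \dt$.
Identify $H_{\pi}$ with the subspace of the GNS space of $\psi$
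generated by $A$ and the cyclic vector.
The compression $T$ of $u$ to $H_{\pi}$ intertwines $\pi$
and $\pi \circ \ph$,
and $\langle \pi (a) T \xi, \xi \rangle = \psi (y)$.
By Schur's Lemma,
$T = t V$ with $0 < t \leq 1$ and $(\pi, V)$ a pair,
and $\pi$ determines $V$ up to a scalar.
Thus every irreducible $\pi$ with $\pi (D) \neq 0$ belongs to a pair,
and for all pairs we have
\begin{equation}\label{Eq_Far}
| z | \geq \dt \quad \text{for all } z \in W (\pi, V).
\end{equation}
In particular, $\ph$ fixes each point in the spectrum
of the ideal $I$ generated by~$D$,
so $I$ is invariant.
The primitive ideals $\ker (\pi \times V)$ coming from pairs
are dense in the open set $\Prim (C^* (\Z, I, \ph)) \subset \Prim (C)$.
This follows from~(F3),
since their intersection is invariant under the dual action
and meets $I$ trivially.

Let $M$ be the supremum of $| z |$ over all the sets $W (\pi, V)$.
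Choose $r < M$ such that $| z | \leq M$ and $\re (z) > r$
imply $| z - M | < \dt / 2$.
Let $U \subset \Prim (C^* (\Z, I, \ph))$ be the open set of
primitive ideals which omit $( d (\re (y) - r) d )_{+}$
for some $d \in D_{+}$.
Then $\ker (\pi \times V) \in U$ exactly when
$W (\pi, V)$ has a point with real part greater than~$r$.
Since $W (\pi, \lambda V) = \lambda W (\pi, V)$ for $\lambda \in S^1$,
the set $U$ is nonempty.
By~(F3), $S^1 U = \Prim (C^* (\Z, I_0, \ph))$
for a nonzero invariant ideal~$I_0$.

Choose $\tau \in \GB (\ph |_{I_0})$ with $\tau \neq 1$.
The averages $(\tau + \cdots + \tau^n) / n$ tend to zero.
So (B) and density provide $n \in \N$,
points $\sigma_1, \ldots, \sigma_n \in S^1$, and a pair $(\pi, V)$
such that
\[
\frac{M}{n} | \sigma_1 + \cdots + \sigma_n | < \frac{\dt}{2}
\qquad \text{and} \qquad
\ker (\pi \times V) \in \sigma_1 U \cap \cdots \cap \sigma_n U.
\]
The second condition says that $\ker (\pi \times \sigma_k V) \in U$
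for each~$k$.
Hence there are $z_k \in W (\pi, V)$
with $| z_k - M \overline{\sigma_k} | < \dt / 2$.
Their average is in $W (\pi, V)$ and has absolute value less than~$\dt$,
contradicting~(\ref{Eq_Far}).
\end{proof}

\section{Hereditary subalgebras of reduced crossed products}\label{S_CP}

\indent
The two arguments in this section are well known,
and are included for completeness.
For the first, see Lemma~10 of~\cite{KK} and Lemma~3.2 of~\cite{PP}.
For the second, see~\cite{Sr}.

\begin{prp}\label{P_Supp}
Let $\af \colon G \to \Aut (A)$ be pointwise spectrally nontrivial,
and let $D \subset \Cr (G, A, \af)$ be a nonzero hereditary subalgebra.
Then there is a nonzero $v \in \Cr (G, A, \af)$
with $v^* v \in A$ and $v v^* \in D$.
\end{prp}

\begin{proof}
Let $E$ be the standard faithful conditional expectation onto~$A$.
Choose $a \in D_{+}$ with $\| E (a) \| = 1$,
and a finite sum $y = \sum_{g \neq 1} a_g u_g$
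with $\| a - E (a) - y \| < \frac{1}{4}$.
Starting with $\her_A \big( (E (a) - \frac{1}{2})_{+} \big)$,
apply Proposition~\ref{P_Kish} once for each term of~$y$,
each time passing to a smaller hereditary subalgebra.
We find a positive element
$x \in \her_A \big( (E (a) - \frac{1}{2})_{+} \big)$
with $\| x \| = 1$ and $\| x y x \| \leq \frac{1}{4}$.
Set $b = x E (a) x \geq \frac{1}{2} x^2$.
There is $\ep$ with
$\| x a x - b \| < \ep < \frac{1}{2} \leq \| b \|$.
Use (F2) to write $(b - \ep)_{+} = s^* x a x s$,
and take $v = a^{1/2} x s$.
\end{proof}

Exactness of $\af$ means that the natural map
$\Cr (G, A, \af) / \Cr (G, I, \af) \to \Cr (G, A / I, \af)$
is an isomorphism for every invariant ideal~$I$.

\begin{cor}\label{C_Quot}
Let $\af$ be exact and spectrally free,
let $J \subset \Cr (G, A, \af)$ be an ideal, and set $I = J \cap A$.
Then $\Cr (G, A, \af) / J \cong \Cr (G, A / I, \af)$.
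\end{cor}

\begin{proof}
The ideal $I$ is invariant, and $\Cr (G, I, \af) \subset J$.
By exactness,
$J / \Cr (G, I, \af)$ is an ideal in $\Cr (G, A / I, \af)$.
It meets $A / I$ trivially, so is zero by Proposition~\ref{P_Supp}.
\end{proof}

\section{Finite groups and finite index}\label{S_Ind}

\indent
We now isolate the one feature of finite group actions that we need.
It is the inequality of Pimsner and Popa~\cite{PiPo}, rescaled.

\begin{dfn}\label{D_Ind}
Let $n \in \N$.
We say that an inclusion $B \subset A$ of C*-algebras has
\emph{index at most~$n$}
if there is a positive linear $B$-bimodule map $\Phi \colon A \to B$
such that $\| \Phi \| \leq n$ and $\Phi (a) \geq a$ for all $a \in A_{+}$.
\end{dfn}

Restricting~$\Phi$, we see that $\her_B (b) \subset \her_A (b)$
then has index at most $n$ for every $b \in B_{+}$.

\begin{exa}\label{E_Gp}
Let $\af$ be an action on $A$ of a group $G$ with $n$ elements.
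Then $A^{\af} \subset A$ has index at most~$n$,
with $\Phi = \sum_{g} \af_g$.
So does $A \subset C^* (G, A, \af)$, with $\Phi = n E$.
Indeed, for $x = \sum_g a_g u_g$ we have
$x^* x \leq n \sum_g (a_g u_g)^* (a_g u_g) = n E (x^* x)$.
\end{exa}

\begin{ntn}\label{N_Set}
Let $B \subset A$ have index at most~$n$,
let $\kappa \colon A \to Q$ be a surjective homomorphism,
and let $D \subset Q$ be a nonzero hereditary subalgebra.
Let $S_D \subset \widehat{Q}$ be the open set of
irreducible representations which do not vanish on~$D$,
and let $\rho_D$ be their direct sum.
Thus $\rho_D$ is faithful on the ideal generated by~$D$.
Representations of $Q$ are also regarded as representations of~$A$.
\end{ntn}

Here is the main step.
For $\Z_2$, cutting down the average of an element which is close to
that average is the device of Lemma~4.4 of~\cite{PP},
where it settles one subcase.
The point is that a suitable element always exists
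if sums of $n$ terms are allowed.

\begin{lem}\label{L_Count}
Adopt Notation~\ref{N_Set}.
There are $b \in B_{+}$ and
$v_1, \ldots, v_n \in \rho_D \big( \overline{D Q} \big)$ such that
\[
\rho_D (b) = v_1^* v_1 + \cdots + v_n^* v_n \neq 0,
\]
and such that, if $\kappa$ is injective,
then $\rho_D$ is injective on $\her_B (b)$.
\end{lem}

\begin{proof}
Write $\rho = \rho_D$,
and let $R$ be the right ideal $\kappa^{-1} \big( \overline{D Q} \big)$.
For $k \geq 0$, let $X_k$ be the set of contractions of the form
$r_1^* r_1 + \cdots + r_k^* r_k$ with $r_1, \ldots, r_k \in R$, and set
\[
t_k = \sup \{ \| \rho (\Phi (x)) \| \colon x \in X_k \} \in [0, n].
\]
We claim that
\begin{equation}\label{Eq_Step}
t_{k + 1} \geq 1 + \| \rho (\Phi (x) - x) \|
\quad \text{for all } x \in X_k.
\end{equation}
For any contraction $r \in R$, the element
$x' = x + (1 - x)^{1/2} r^* r (1 - x)^{1/2}$ is in $X_{k + 1}$,
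and $\Phi (x') \geq \Phi (x) + (x' - x)$.
Let $\pi \in S_D$, let $\xi \in H_{\pi}$ be a unit vector,
and set $\eta = (1 - \pi (x))^{1/2} \xi$.
Then
\[
t_{k + 1} \geq \langle \pi (\Phi (x)) \xi, \xi \rangle
   + \| \pi (r) \eta \|^2.
\]
We can make $\| \pi (r) \eta \|$ as close to $\| \eta \|$ as we like.
To do so, use Kaplansky density to find a contraction $a \in A$
which moves $\eta$ close to a vector of the same length
in $\overline{\pi (D) H_{\pi}}$,
and take $r = e a$,
with $e$ a contractive lift of a suitable member
of an approximate identity for~$D$.
Therefore
$t_{k + 1} \geq 1 + \langle \pi (\Phi (x) - x) \xi, \xi \rangle$.
Since $\Phi (x) - x \geq 0$, the claim follows.

If $\| \rho (\Phi (x) - x) \| \geq \| \rho (\Phi (x)) \|$
for all $x \in X_n$,
then (\ref{Eq_Step}) gives $t_{k + 1} \geq 1 + t_k$
for $k = 0, \ldots, n$,
contradicting $t_{n + 1} \leq n$.
So there are $x = \sum_{j = 1}^n r_j^* r_j \in X_n$ and $\ep$ such that
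\[
\| \rho (\Phi (x)) - \rho (x) \| < \ep < \| \rho (\Phi (x)) \|.
\]
Set $b = (\Phi (x) - \ep)_{+}$.
Then $\rho (b) \neq 0$,
and (F2) gives $s \in \rho (A)$ with $\rho (b) = s^* \rho (x) s$.
Take $v_j = \rho (r_j) s$.

Finally, suppose $A = Q$,
and let $c \in \her_B (b)$ satisfy $\rho (c) = 0$.
Since $c x$ is in the ideal generated by~$D$, we have $c x = 0$.
So $c \Phi (x) = \Phi (c x) = 0$.
Hence $c b = 0$, and $c = 0$.
\end{proof}

The lemma produces a subalgebra of $M_n (D)$.
To remove the matrices,
we either halve $D$ repeatedly, in the manner of Glimm~\cite{Gl},
or reduce to the case in which $D$ is commutative.

\begin{thm}\label{T_Emb}
Adopt Notation~\ref{N_Set}.
There is a nonzero homomorphism
from a hereditary subalgebra of $B$ to~$D$,
which is injective if $\kappa$ is injective.
\end{thm}

\begin{proof}
\textbf{Case~1:}
$D$ has no nonzero commutative hereditary subalgebra.

Being noncommutative, $D$ contains $w \neq 0$ with $w^2 = 0$
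(2.12.21 of~\cite{Dx}).
The row $v = ( | w |, \, w )$ satisfies
$v^* v = \operatorname{diag} (w^* w, \, w^* w)$ and $v v^* \in D$.
By~(F1), $M_2 (\her_D (w^* w))$ embeds in~$D$.
Iterating, we find a nonzero hereditary subalgebra $D_0 \subset D$
such that $M_n (D_0)$ embeds in~$D$.
Apply Lemma~\ref{L_Count} to~$D_0$, write $\rho = \rho_{D_0}$,
and now let $v$ be the column with entries $v_1, \ldots, v_n$.
The required map is
\[
\her_B (b) \stackrel{\rho}{\longrightarrow} \her_{\rho (A)} (v^* v)
 \cong \her_{M_n (\rho (A))} (v v^*)
 \subset M_n (\rho (D_0)) \cong M_n (D_0) \hookrightarrow D.
\]

\textbf{Case~2:}
$D$ has a nonzero commutative hereditary subalgebra.

We may assume that $D$ itself is commutative.
Then $S_D$ is Hausdorff, $D \cong C_0 (S_D)$,
and $\pi (D) H_{\pi}$ is one dimensional for $\pi \in S_D$.
Choose $m \in \N$, $b \in B_{+}$,
and a nonempty open set $V \subset S_D$ such that
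\[
1 \leq \rank (\pi (b)) \leq m \quad \text{for all } \pi \in V,
\]
with $m$ as small as possible.
Lemma~\ref{L_Count} shows that $m = n$ is possible,
since the condition $\pi (b) \neq 0$ is open.

For $\pi \in V$, the algebra $\pi (\her_B (b))$ is one dimensional.
Otherwise there is a selfadjoint $h \in \her_B (b)$
such that $\pi (h_{+})$ and $\pi (h_{-})$ are both nonzero.
On the open subset of $V$ where both remain nonzero,
their ranges are orthogonal subspaces of the range of $\pi (b)$,
so $1 \leq \rank (\pi (h_{+})) \leq m - 1$.
This contradicts minimality.
Thus each $\pi \in V$ determines a character $\chi_{\pi}$ of $\her_B (b)$,
with $\chi_{\pi} (y) = \| \pi (y) \|$ for $y \geq 0$.

Let $J \subset Q$ be the ideal with spectrum~$V$.
Apply Lemma~\ref{L_Count} again,
to the inclusion $\her_B (b) \subset \her_A (b)$,
the quotient $Q' = \kappa (\her_A (b))$,
and its ideal $D' = Q' \cap J$.
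The members of $S_{D'}$ are the nondegenerate parts
of the restrictions to $Q'$ of the members of~$V$.
We get a positive element $c \in \her_B (b)$ such that
$0 \neq \rho_{D'} (\her_B (c)) \subset \rho_{D'} (D')$.
So each $y \in \her_B (c)$ agrees on $V$ with an element of~$J$.
Since $V$ is Hausdorff,
$\pi \mapsto \| \pi (y) \|$ is therefore in $C_0 (V)$
(3.3.7 and~3.3.9 of~\cite{Dx}).
Hence $y \mapsto (\chi_{\pi} (y))_{\pi \in V}$ is a homomorphism
\[
\her_B (c) \longrightarrow C_0 (V) \subset C_0 (S_D) \cong D.
\]
It has the same kernel as $\rho_{D'} |_{\her_B (c)}$,
so it is nonzero, and it is injective if $\kappa$ is.
\end{proof}

For the inclusion $A \subset C^* (G, A, \af)$,
with $\kappa$ the identity map,
this is Conjecture~4.1 of~\cite{PP}.

\section{Permanence}\label{S_Perm}

\indent
It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{T_Main}]
For~(\ref{M_1}),
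let $D \subset \Cr (G, A, \af)$ be nonzero and hereditary,
and take $v$ as in Proposition~\ref{P_Supp}.
The algebra $\her_A (v^* v)$ is in $\CC$
and embeds in $D$ by~(F1), so $D \in \CC$.
Part~(\ref{M_2}) follows from part~(\ref{M_1})
and Corollary~\ref{C_Quot}.

For (\ref{M_3}) and~(\ref{M_4}),
by Example~\ref{E_Gp} it is enough to show that both conditions
pass from $B$ to $A$ whenever $B \subset A$ has index at most~$n$.
For being hereditarily in~$\CC$,
this is immediate from Theorem~\ref{T_Emb}.
Suppose $B$ is residually hereditarily in~$\CC$,
and let $D$ be a nonzero hereditary subalgebra of a quotient of~$A$.
Theorem~\ref{T_Emb} gives a hereditary subalgebra $B_0 \subset B$
and a nonzero homomorphism $\theta \colon B_0 \to D$.
The ideal $L$ of $B$ generated by $\ker (\theta)$
satisfies $L \cap B_0 = \ker (\theta)$.
So $\theta (B_0)$ is isomorphic to a nonzero hereditary subalgebra
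of $B / L$, and $D \in \CC$.
\end{proof}

The classes $\CC$ considered in Sections 6--8 of~\cite{PP}
give Property~(SP), hereditary (proper) infiniteness,
their residual versions,
pure infiniteness together with the ideal property,
and the weak ideal property.
Each of these is therefore preserved by crossed products
by all actions of finite groups.

The weak ideal property asks that the stabilization
of every nonzero subquotient contain a nonzero projection.
For it, Lemma~\ref{L_Count} alone is enough.
The following consequence recovers Theorem~8.9 of~\cite{PP}
and answers Question~8.11 there.

\begin{cor}\label{C_WIP}
Let $B \subset A$ have index at most~$n$.
If $B$ has the weak ideal property, so does~$A$.
If all nonzero subquotients of $B$ have nonzero projections,
so do those of~$A$.
\end{cor}

\begin{proof}
Let $D$ be a nonzero ideal in a quotient of~$A$.
By Lemma~\ref{L_Count},
$\rho_D (B) \cap \rho_D (D)$ is a nonzero ideal in $\rho_D (B)$.
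Thus a nonzero subquotient of $B$ embeds in $\rho_D (D) \cong D$.
\end{proof}

\section{Spectral freeness for finite groups}\label{S_Fin}

\indent
The dual action on primitive ideals
also gives a quick proof of Theorem~1.15 of~\cite{PP}.
An action $\af$ is \emph{strongly pointwise outer}
if, for $g \neq 1$,
the automorphism $\af_g$ is not inner on $J / I$
for any $\af_g$-invariant ideals $I \subsetneq J$.
By Lemma~3.4 of~\cite{Ks1},
the strong Connes spectrum $\widetilde{\Gamma} (\ph)$
consists of those $\tau \in S^1$ such that $\tau U \subset U$
for all open sets $U \subset \Prim (C^* (\Z, A, \ph))$.

The implication from (\ref{F_2}) to~(\ref{F_3}) below is essentially
the cyclic case of a theorem of Rieffel~\cite{Rf}.
The use of a central eigenvector for the dual action
is familiar from the work of Olesen and Pedersen~\cite{OP}.
See~\cite{KM1} for related results on Fell bundles.

\begin{thm}\label{T_Fin}
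For an action $\af$ of a finite group $G$ on a C*-algebra~$A$,
the following are equivalent:
\begin{enumerate}
\item\label{F_1}
$\af$ is spectrally free.
\item\label{F_2}
$\af$ is strongly pointwise outer.
\item\label{F_3}
$\widetilde{\Gamma} (\af_g) \neq \{ 1 \}$ whenever $g \neq 1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume~(\ref{F_3}), let $g \neq 1$,
and choose $\tau \in \widetilde{\Gamma} (\af_g) \setminus \{ 1 \}$.
If $F$ is a nonzero $\af_g$-invariant subquotient of~$A$,
then $\Prim (C^* (\Z, F, \af_g))$ is an invariant subspace
of $\Prim (C^* (\Z, A, \af_g))$.
Its open subsets therefore satisfy
$U \cap \tau U \cap \cdots \cap \tau^n U = \tau^n U$.
By~(B), $\tau$ is in the Borchers spectrum of $\af_g$ on~$F$.
This gives~(\ref{F_1}).

Suppose (\ref{F_2}) fails,
so that some $\af_g$ with $g \neq 1$ is inner on $J / I \neq 0$.
Set $Y = \Prim (J / I) \subset \Prim (A)$.
The closed set $Z = \bigcup_{h \in G} h \overline{Y}$
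is $\Prim (A / L)$ for an $\af$-invariant ideal~$L$.
Since the union is finite, $\overline{Y}$ has nonempty interior in~$Z$.
Since $Y$ is open and dense in $\overline{Y}$, so does~$Y$.
The interior of $Y$ in $Z$ is $g$-invariant.
The corresponding subquotient $F$ is,
canonically and hence equivariantly,
an ideal both in $A / L$ and in $J / I$.
So $\af_g$ is inner on~$F$,
and $C^* (\Z, F, \af_g) \cong F \otimes C (S^1)$,
with the dual action given by rotation.
In~(B), take $U$ to be the product of $\Prim (F)$
and an arbitrarily short open arc.
We see that the Borchers spectrum of $\af_g$ on $F$ is~$\{ 1 \}$,
so (\ref{F_1}) fails.

Finally, assume~(\ref{F_2}).
Let $g$ have order $n > 1$, and let $H$ be the subgroup it generates.
We claim that $\widehat{H}$ fixes every primitive ideal $P$
of $C^* (H, A, \af)$.
Otherwise, the stabilizer of $P$ is annihilated by some
$h \in H \setminus \{ 1 \}$.
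Let $P_1, \ldots, P_m$ be the distinct translates of~$P$.
They are prime, and none contains another because $\widehat{H}$ is finite.
So the algebras
\[
F_i = \Big( \bigcap_{j \neq i} P_j \Big) \Big/ \Big( \bigcap_{j} P_j \Big)
\]
are nonzero orthogonal ideals in $C^* (H, A, \af) / \bigcap_j P_j$,
which $\widehat{H}$ permutes in the same way as the~$P_i$.
By~(F3), their sum is $C^* (H, J / I, \af)$
for $H$-invariant ideals $I \subsetneq J$.
Let $w$ be the central unitary multiplier of this sum
which equals $\tau (h)$ on $\widehat{\af}_{\tau} (F_1)$
for $\tau \in \widehat{H}$.
Then $\widehat{\af}_{\tau} (w) = \overline{\tau (h)} w$,
so $w u_h$ is fixed by the dual action.
It is therefore a unitary multiplier of $J / I$,
and it implements~$\af_h$.
This contradiction proves the claim.

In an irreducible representation of $C^* (\Z, A, \af_g)$,
the central unitary $u^n$ is a scalar.
So some translate of the representation under the dual action
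factors through $C^* (H, A, \af)$.
By the claim and commutativity of~$S^1$,
its kernel is fixed by $\exp (2 \pi i / n)$.
Hence $\exp (2 \pi i / n) \in \widetilde{\Gamma} (\af_g)$,
proving~(\ref{F_3}).
\end{proof}

\end{document}
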